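\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Cc}{\mathcal C}
\newcommand{\BL}{\mathcal{BL}}
\newcommand{\UM}{\mathcal{UM}}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{\widehat F}
\newcommand{\err}{\operatorname{err}}

\title{Localization in 1D latent space models:\\ optimal rates in polynomial time without uniform spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of $n$ points on a circle from noisy pairwise affinities, when the affinity function is unknown and bi-Lipschitz. Giraud, Issartel and Verzelen obtained, in super-polynomial time, a maximum error of order $\sqrt{\log(n)/n}$ plus the distance from the points to a regular grid. We give a polynomial-time estimator, requiring only a bound on the noise level, whose error is controlled by the best-spread subset of the points. The other points may be arbitrary. The rate is minimax optimal, and the result covers random graphs down to logarithmic degree. A refinement attains the rate $\sqrt{\log(n)/n}$ for every sampling density that is positive almost everywhere. Over a larger class of unimodal affinities, the cyclic order is recovered at this rate for every fully supported distribution.
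\end{abstract}

\section{Introduction}

\subsection{1D latent localization problem}

Let $\Cc=\mathbb R/2\pi\mathbb Z$, with geodesic distance $d$ and isometry group $\mathcal O$. Items $1,\dots,n$ have unknown positions $\x=(x_1,\dots,x_n)\in\Cc^n$. The data form a symmetric matrix with zero diagonal and entries
\begin{equation}\label{model}
A_{ij}=f(x_i,x_j)+E_{ij},\qquad i<j.
\end{equation}
The errors $E_{ij}$ are independent, and the unknown function $f$ decreases with the distance between its arguments. Circular random geometric graphs and noisy toroidal seriation are the main examples. The loss is
\[
\err(\hat\x,\x)=\min_{Q\in\mathcal O}d_\infty(\hat\x,Q\x),\qquad d_\infty(\x,\mathbf y)=\max_i d(x_i,y_i).
\]

Let $\Pi_n$ be the set of configurations that enumerate the grid $(2\pi/n)\mathbb Z$. For bi-Lipschitz $f$ and sub-Gaussian noise, the main theorem of Giraud, Issartel and Verzelen \cite[Theorems 3.1 and 3.2]{GIV} provides an estimator such that, with high probability,
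\begin{equation}\label{old}
\err(\hat\x,\x)\le C\Big(d_\infty(\x,\Pi_n)+\sqrt{\log(n)/n}\Big).
\end{equation}
That estimator solves a quadratic assignment problem. Moreover, the first term in \eqref{old} does not tend to zero when the positions are drawn from a non-uniform law. Polynomial-time estimation and clustered positions are both left open in \cite{GIV}.

\subsection{Our contribution}

We construct a polynomial-time estimator which, under the assumptions of \cite{GIV}, satisfies
\begin{equation}\label{new}
\err(\hat\x,\x)\le C\min_{\emptyset\ne S\subset[n]}\Big(d_\infty(\x_S,\Pi_{|S|})+\sigma\sqrt{\log(n)/|S|}\Big)
\end{equation}
with high probability. Here $\sigma$ is the noise level, equal to $1$ in \cite{GIV}. The choice $S=[n]$ gives \eqref{old}. The best set $S$ is unknown and may contain a vanishing fraction of the items, and the other items may form arbitrary clusters. For graphs with edge probabilities $\rho f(x_i,x_j)$, the bound holds with $\sigma^2=2/\rho$. For well-spread positions, it is therefore informative once the average degree exceeds a constant times $\log n$.

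One would like to remove the bias term altogether. This is impossible in general, since both terms of our bound are minimax optimal (Theorem~\ref{thm:lower}). We do remove it in two broad situations.
\begin{itemize}
\item The positions are estimated at rate $\sigma\sqrt{\log(n)/n}$ for every density that is positive almost everywhere, however fast it vanishes (Theorem~\ref{thm:holes} and Corollary~\ref{cor:iid}).
\item The cyclic order is estimated at this rate for every fully supported law, even a singular one. Here $f(x,\cdot)$ only needs to be unimodal, with slopes bounded above and below (Theorem~\ref{thm:order}). This also yields \eqref{old} in polynomial time over that larger class.
\end{itemize}

\subsection{Related work}

\paragraph{Seriation.}
Issartel, Giraud and Verzelen \cite{IGV} answered the computational question of \cite{GIV} for Robinson matrices, that is, on the line. Their algorithm is minimax optimal over a class of average-Lipschitz matrices, which is not comparable with ours. It has four tuning parameters, and its analysis concerns sub-Gaussian noise and positions forming an exact or approximate permutation. Our seriation step follows their idea of re-examining pairwise comparisons after a coarse ordering and then counting wins. See also \cite{JS} for graphons on the line.

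\paragraph{Denoising distances.}
Several recent works treat $f=g\circ d$ and i.i.d.\ positions on a $D$-dimensional manifold, assuming a lower bound on the mass of every small ball. Fefferman, Marty and Ren \cite{FMR} allow $g$ to be unknown in the dense regime. Their error, as reported in \cite{HJM1}, is $n^{-1/(2D)}$ up to logarithmic factors. Thus the exponent $1/2$ is not new for dense data and densities bounded below.

Huang, Jiradilok and Mossel \cite{HJM1} obtain the error $(\rho n)^{-2/(D+5)}$ up to logarithmic factors, given a routine that extracts clusters. This is $(\rho n)^{-1/3}$ on the circle, and the polynomial-time routines they list require $\rho\gg\log(n)/\sqrt n$. Sparser graphs are handled in \cite{HJM2} by exhaustive search. Our distance proxy \eqref{proxy} is a penalized version of the one in \cite{HJM1}, and the cleaning of a cluster on fresh items appears in \cite{HJM2}. Compared with these works, we obtain on the circle the exact rate, polynomial time at logarithmic degree, adaptation to the shape and spreading parameters, and results without a lower bound on the density.

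\paragraph{Ordinal embedding.}
Distances on an interval can be recovered from comparisons by repeated bisection \cite{KvL,EJ}. For $\eta$-dense points, Ellenberg and Jain \cite{EJ} obtain the error $O(\eta\log(1/\eta))$. A logarithmic loss for unknown $g$ is also noted in \cite{HJM2}. We avoid it by iterating a doubling map, in the spirit of Hyers' stability argument \cite{Hyers}.

\paragraph{Other tools.}
Our initialization uses a variant of the $K$-means relaxation of Peng and Wei \cite{PW}, analyzed by Grothendieck's inequality as in Gu\'edon and Vershynin \cite{GV}. Averaging over estimated neighborhoods is in the spirit of Zhang, Levina and Zhu \cite{ZLZ}.

\subsection{Notation and organization of the paper}

\textit{Notation.} We assume $n\ge3$ and set $F_{ij}=f(x_i,x_j)$ for all $i,j$, so that $A=F+E$ with $|E_{ii}|\le1$. The average of a matrix $M$ over $S\times T$ is $M(S,T)$, and $M(i,T)=M(\{i\},T)$. Let $N(z,t)=|\{i:d(x_i,z)\le t\}|$. Unless stated otherwise, $C,c,c_0$ are positive constants depending only on the parameters $c_l,c_L$ below. Ties and empty choices in the algorithms are resolved arbitrarily.

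\textit{Organization.} Section~\ref{sec:model} gives the assumptions, and Section~\ref{sec:algo} the main result and algorithm. Section~\ref{sec:bias} removes the bias, and Section~\ref{sec:lower} gives lower bounds. The proofs are in the appendices.

\section{Model assumptions and identifiability}\label{sec:model}

\subsection{Statistical setting}

\paragraph{Spreading of the latent positions.}
For $m,r>0$, we call $\x$ \emph{$(m,r)$-spread} if
\[
N(z,t)\ge mt\qquad\text{for all }z\in\Cc\text{ and }t\in[r,\pi].
\]
No upper bound on $N(z,t)$ is imposed.

\paragraph{Shape of $f$.}
Fix $0<c_l\le c_L$ and $\eps\ge0$.

\begin{defi}
Let $f:\Cc^2\to[0,1]$ be symmetric, with
\begin{equation}\label{lip}
|f(x,y)-f(x,y')|\le c_Ld(y,y')+\eps\quad\text{for all }x,y,y'.
\end{equation}
We write $f\in\BL$ (bi-Lipschitz) if
\begin{equation}\label{bl}
f(x,y')-f(x,y)\ge c_l\big(d(x,y)-d(x,y')\big)-\eps\quad\text{whenever }d(x,y)\ge d(x,y').
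\end{equation}
We write $f\in\UM$ (unimodal) if for each $x$ there is $a(x)\in[0,2\pi]$ such that
\begin{equation}\label{um}
\begin{aligned}
f(x,x+s)-f(x,x+t)&\ge c_l(t-s)-\eps&&\text{for }0\le s\le t\le a(x),\\
f(x,x-s)-f(x,x-t)&\ge c_l(t-s)-\eps&&\text{for }0\le s\le t\le2\pi-a(x).
\end{aligned}
\end{equation}
\end{defi}

The class of \cite{GIV} is $\BL$ with $\eps=c_e\sqrt{\log(n)/n}$. Taking $a\equiv\pi$ shows that $\BL\subset\UM$. We call $x^\circ=x+a(x)$ the \emph{valley} of $x$. The two arcs from $x$ to $x^\circ$ are its \emph{flanks}, and $[x,x+a(x)]$ is the \emph{forward} flank.

\paragraph{Errors.}
We assume that, for a known $\sigma\ge1$,
\begin{equation}\label{noise}
\mathbb P\Big[\Big|\sum_{i<j}b_{ij}E_{ij}\Big|>t\Big]\le2e^{-Kt^2/(2\sigma^2)}
\quad\text{if }0\le b_{ij}\le\frac1K,\ \sum_{i<j}b_{ij}\le1,\ 0\le t\le1.
\end{equation}
The sub-Gaussian assumption of \cite{GIV} implies \eqref{noise} with $\sigma=1$. If $\rho A_{ij}$ is Bernoulli with mean $\rho F_{ij}$, where $0<\rho\le1$, then $\log\mathbb Ee^{\lambda E_{ij}}\le\lambda^2/\rho$ for $|\lambda|\le\rho$. Chernoff's bound then gives \eqref{noise} with $\sigma^2=2/\rho$.

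\subsection{Identifiability}

Condition \eqref{bl} compares the two sides of $x$. In particular,
\begin{equation}\label{mirror}
|f(x,y)-f(x,2x-y)|\le\eps\qquad\text{for }f\in\BL.
\end{equation}
This makes the positions identifiable far from $\Pi_n$.

\begin{prop}\label{prop:id}
Let $f,f'\in\BL$ and $f(x_i,x_j)=f'(x_i',x_j')$ for all $i\ne j$. Suppose that every point of $\Cc$ is within $h$ of some $x_i$ and of some $x'_j$. Then $\err(\x,\x')\le C(h+\eps/c_l)$ for a numerical constant $C$.
\end{prop}

This is at odds with \cite[Proposition 2.2]{GIV}, which builds a distant representation by stretching arcs. The function built there has slopes $1/\pi$ and $1/(3\pi)$ on the two sides of the point $\pi/4$. It violates \eqref{mirror}, so it is not in $\BL$. Stretching is a real obstruction in $\UM$, which is why we estimate the cyclic order in that class.

\section{Anchor-Smooth-Double algorithm}\label{sec:algo}

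\subsection{Main result}

\begin{thm}\label{thm:main}
The randomized estimator $\hat\x$ defined below takes only $A$ and $\sigma$ as input and runs in polynomial time. If $f\in\BL$ and $\x$ is $(m,r)$-spread, then with probability at least $1-n^{-2}$,
\[
\err(\hat\x,\x)\le C\Big(r+\eps+\sigma\sqrt{\log(n)/m}\Big).
\]
\end{thm}

\begin{cor}\label{cor:oracle}
For every $\x\in\Cc^n$ and $f\in\BL$, the bound \eqref{new}, with $C\eps$ added, holds with probability at least $1-n^{-2}$.
\end{cor}

Indeed, if $b=d_\infty(\x_S,\Pi_{|S|})$, then $N(z,t)\ge|S|(t-b)/\pi-1$. Hence
\begin{equation}\label{grid}
\x\text{ is }\big(|S|/(2\pi),\,2b+2\pi/|S|\big)\text{-spread}.
\end{equation}
For $\eps=c_e\sqrt{\log(n)/n}$, the added term is absorbed into a constant depending on $c_e$.

From now on, write
\[
\zeta=\eps+\sigma\sqrt{\log(n)/m},\qquad\delta=r+\zeta,\qquad\tau(k)=5\sigma\sqrt{\log(n)/k}.
\]
The abbreviation \emph{w.h.p.} means with probability $1-O(n^{-6})$.

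The algorithm assigns the items independently and uniformly to four groups. A \emph{split} $(U,V,O)$ consists of two distinct groups $U,V$ and the union $O$ of the other two. Steps 1 and 2 are carried out on all twelve splits. For each pair of items, we fix a split in which both belong to $O$.

\subsection{Step 1: anchors}

We seek a list $\mathcal T$ of subsets of $V$ that contains a large, localized set near every point of $\Cc$. The list may also contain many useless sets. Heavy clusters can hide the lighter regions, so we peel them off successively.

For each power of two $q\in[2,n]$, make $\lceil6\log_2n\rceil$ independent runs of the following procedure. Start with $W=U$ and perform at most $n$ rounds, stopping if $W$ is empty. One round is as follows.
\begin{enumerate}
\item With $k=\lceil|W|/q^4\rceil$, find $\widehat Z$ maximizing $\langle A_{WW},Z\rangle$, up to an additive error $1$, over
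\begin{equation}\label{sdp}
\{Z\in\mathbb R^{W\times W}:\ Z\succeq0,\ Z\mathbf1=\mathbf1,\ 0\le Z_{ij}\le1/k\}.
\end{equation}
\item Draw $i$ uniformly from $W$. Let $w$ be row $i$ of $\widehat Z$, extended by zero.
\item For each $s\le|V|$ with $\tau(s)\le1$, add to $\mathcal T$ the set of the $s$ items $j\in V$ with largest $(Aw)_j$.
\item Delete from $W$ every $j$ with $(Aw)_j\ge w^\top Aw-1/q$.
\end{enumerate}
For $N=|W|\ge2$, the set \eqref{sdp} contains, within its affine hull, a ball of inverse-polynomial radius around $(1-N^{-2})\mathbf1\mathbf1^\top/N+N^{-2}I$. The ellipsoid method therefore finds $\widehat Z$ in polynomial time.

\begin{prop}\label{prop:anchor}
Let $f\in\UM$ and let $\x$ be $(m,r)$-spread. For each $\gamma>0$ there is $c_\gamma=c(\gamma,c_l,c_L)>0$ such that, if $\delta\le c_\gamma$, the following holds w.h.p. For every split and every $z\in\Cc$, some $T\in\mathcal T$ satisfies $|T|\ge c_\gamma m$ and $\max_{j\in T}d(x_j,z)\le\gamma$.
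\end{prop}

\subsection{Step 2: smoothing}

For $i,j\in O$, set
\begin{equation}\label{proxy}
\Delta(i,j)=\max_{T\in\mathcal T}\big(|A(i,T)-A(j,T)|-2\tau(|T|)\big)_+.
\end{equation}
For each $i\in O$, choose a non-empty set $B_i\subset O$ minimizing
\[
\max_{j\in B}\Delta(i,j)+\sigma\sqrt{\log n}\,/|B|.
\]
This only requires sorting $\Delta(i,\cdot)$. Let $R_i$ be the largest of these minima over the splits with $i\in O$. Using the split fixed for the pair, define $\hF_{ij}=A(B_i,B_j)$, including when $i=j$.

\begin{prop}\label{prop:smooth}
Let $f\in\UM$, let $\x$ be $(m,r)$-spread, and assume $\delta\le c$. Then w.h.p., for all $i,j$,
\begin{align}
|\hF_{ij}-F_{ij}|&\le C(R_i+R_j+\zeta),\label{Floc}\\
R_i&\le c_Lt+\eps+\frac{8\sigma\sqrt{\log n}}{N(x_i,t)}\quad\text{whenever }N(x_i,t)\ge256\log n.\label{R}
\end{align}
In particular, $\max_{i,j}|\hF_{ij}-F_{ij}|\le C\delta$.
\end{prop}

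\subsection{Step 3: doubling}

This step uses only comparisons within rows of a matrix $G$, which we take to be $\hF$. For items $o,i$, let
\[
\bar o\in\operatorname*{argmin}_jG_{oj},\qquad
\mathrm{ref}(o,i)\in\operatorname*{argmin}_{j:\,G_{ij}\ge G_{io}}G_{oj}.
\]
Thus $\bar o$ is nearly opposite to $o$. When $d(x_o,x_i)\le\pi/2$, the item $\mathrm{ref}(o,i)$ is nearly the reflection of $o$ about $i$. For fixed $o$, define
\[
(b(i),\phi(i))=\begin{cases}(0,\mathrm{ref}(o,i))&\text{if }G_{io}\ge G_{i\bar o},\\(1,\mathrm{ref}(\bar o,i))&\text{otherwise,}\end{cases}
\qquad
\hat d(o,i)=\pi\sum_{t=0}^{n-1}\frac{b(\phi^t(i))}{2^{t+1}}.
\]
The map $\phi$ approximately doubles the distance to $o$, modulo $\pi$, so its iterates read off binary digits.

We turn distances into positions by \emph{triangulation}. Choose $p$ minimizing $|\hat d(1,p)-\pi/2|$. Let $\hat x_i$ be the point $z\in\{\hat d(1,i),-\hat d(1,i)\}\subset\Cc$ minimizing $|d(z,\hat d(1,p))-\hat d(p,i)|$.

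\begin{prop}\label{prop:double}
Suppose that every point of $\Cc$ is within $\eta$ of some $x_i$, and that for all $i,j,k$,
\begin{equation}\label{ordinal}
G_{ij}\ge G_{ik}\ \Longrightarrow\ d(x_i,x_j)\le d(x_i,x_k)+\eta.
\end{equation}
Then $|\hat d(o,i)-d(x_o,x_i)|\le13\eta$ for all $o,i$, and $\err(\hat\x,\x)\le208\eta$.
\end{prop}

\section{Removing the bias term}\label{sec:bias}

Set $\delta_n=\sigma\sqrt{\log(n)/n}$. The two estimators of this section also run in polynomial time and take only $A$ and $\sigma$ as input. They are defined in Appendices~\ref{app:holes} and~\ref{app:order}.

\subsection{Localization with empty regions}

The next result allows empty regions of constant total length, and it also localizes isolated items inside them.

\begin{thm}\label{thm:holes}
There are $c_0>0$ and an estimator $\tilde\x$ with the following property. Let $\kappa,c_e>0$ and $f\in\BL$ with $\eps\le c_e\delta_n$. Assume that the complement of
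\[
D=\{z\in\Cc:N(z,\delta_n)\ge\kappa n\delta_n\}
\]
has Lebesgue measure at most $c_0$. Then, with probability at least $1-n^{-2}$,
\[
\err(\tilde\x,\x)\le C(c_l,c_L,c_e,\kappa)\,\delta_n.
\]
\end{thm}

\subsection{Toroidal seriation}

For a ranking $\nu$, that is, a permutation of $[n]$, define
\[
\ell(\nu,\x)=\min\{\err(\mathbf y,\x):\ \mathbf y\in[0,2\pi]^n,\ y_i\le y_j\text{ whenever }\nu_i<\nu_j\}.
\]
This is the smallest displacement of the points that makes the cyclic order $\nu$ correct.

\begin{thm}\label{thm:order}
There are $c_0>0$ and an estimator $\hat\nu$ such that, if $f\in\UM$ and $\x$ is $(m,c_0)$-spread, then with probability at least $1-n^{-2}$,
\[
\ell(\hat\nu,\x)\le C\big(\eps+\sigma\sqrt{\log(n)/m}\big).
\]
\end{thm}

\begin{cor}\label{cor:rank}
For every $f\in\UM$ and $\x\in\Cc^n$, with probability at least $1-n^{-2}$,
\[
\err(2\pi\hat\nu/n,\x)\le C\big(d_\infty(\x,\Pi_n)+\eps+\delta_n\big).
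\]
\end{cor}

\begin{cor}\label{cor:iid}
Let the positions be i.i.d.\ with law $\mu$, and let $\eps\le c_e\delta_n$. There is $C_\mu=C(\mu,c_l,c_L,c_e)$ such that each statement below holds with probability at least $1-2n^{-2}$.
\begin{enumerate}
\item If $f\in\BL$ and the absolutely continuous part of $\mu$ has an almost everywhere positive density, then $\err(\tilde\x,\x)\le C_\mu\delta_n$.
\item If $f\in\UM$ and $\mu$ has full support, then $\ell(\hat\nu,\x)\le C_\mu\delta_n$.
\end{enumerate}
\end{cor}

\section{Minimax lower bound}\label{sec:lower}

Let $\rho A_{ij}$ be Bernoulli with mean $\rho F_{ij}$, so that $\sigma^2=2/\rho$. Take $c_l=1/(8\pi)$, $c_L=1/(2\pi)$ and $\eps=0$.

\begin{thm}\label{thm:lower}
Let $m$ be an integer with $16\le m\le n/20$, and let $1/m\le r\le1$. For all estimators $\hat\x$ and $\hat\nu$, the following bounds hold, with suprema over $f\in\BL$ and $(m,r)$-spread $\x$.
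\begin{enumerate}
\item $\sup\mathbb P[\err(\hat\x,\x)\ge r/64]\ge1/2$.
\item With $h_K=\frac15\min\{1,\sqrt{\log(K)/(\rho m)}\}$,
\[
\sup\mathbb P[\ell(\hat\nu,\x)\ge h_m/2]\ge\tfrac12,\qquad
\sup\mathbb P[\ell(\hat\nu,\x)\ge h_n/2]\ge\tfrac14n^{-1/5}.
\]
Both inequalities also hold with $\err(\hat\x,\x)$ in place of $\ell(\hat\nu,\x)$.
\end{enumerate}
\end{thm}

At their confidence level $1-n^{-2}$, Theorems~\ref{thm:main} and~\ref{thm:order} are therefore optimal up to constants, for every $\rho$ and throughout this range of $(m,r)$. They are also optimal at constant confidence when $m$ is at least a fixed power of $n$.

\section{Discussion}

Localization on the circle requires enough points in most regions, but it does not require uniformity. Its minimax rate is attained in polynomial time, including for sparse graphs.

We have not optimized the running time or the dependence on $c_l$ and $c_L$, and we do not obtain sharp rates as the noise level tends to zero. We also do not characterize all laws $\mu$ for which the positions can be estimated at rate $\delta_n$. The case of a fully supported law whose absolutely continuous part lives on a small set remains open.

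\appendix

\section{Proofs of main results}

All losses are at most $\pi$. We may therefore assume that $\delta$ is below any prescribed constant. Since $n\ge m\ge\sigma^2\log(n)/\delta^2$, this makes $n$ large. In particular $|\mathcal T|\le n^3$, and failure probabilities $O(n^{-4})$ are below $n^{-2}$.

\subsection{Preliminaries}

Put $r_0=c_l/c_L\le1$. Condition \eqref{um} gives
\begin{equation}\label{peak}
f(x,x)-f(x,y)\ge c_ld(x,y)-\eps,\qquad f(x,y)-f(x,x^\circ)\ge c_ld(y,x^\circ)-\eps.
\end{equation}
One flank has length at least $\pi$. For $\eps\le c_l/10$, it follows from \eqref{um} and \eqref{lip} that
\begin{equation}\label{range}
f(x,x)-f(x,x^\circ)\ge3c_l,\qquad 2r_0\le a(x)\le2\pi-2r_0.
\end{equation}

Arcs cut out at most $n^2$ non-empty sets of items, and $\mathbb P[\mathrm{Bin}(N,1/4)<N/8]\le e^{-N/32}$. Hence, w.h.p.,
\begin{equation}\label{groups}
\text{every arc with $N\ge256\log n$ items has at least $N/8$ items in each group.}
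\end{equation}
We condition on such groups. For fixed sets $S,S'$ and $t\le1$, applying \eqref{noise} off the diagonal gives
\begin{equation}\label{block}
\mathbb P\big[|E(S,S')|>t+(|S||S'|)^{-1/2}\big]\le2\exp\big(-|S||S'|t^2/(4\sigma^2)\big).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:anchor}}

Fix a split. We choose a power of two $q$ large in terms of $(\gamma,c_l,c_L)$, and then $c_\gamma$ small in terms of $q$. The constants $C$ do not depend on $q$. Set
\[
\eta=q^{-8},\qquad M=\frac m{8q},\qquad k_0=\Big\lfloor\frac M{2q^4}\Big\rfloor,\qquad L=\lceil4\pi c_Lq\rceil.
\]
For small $c_\gamma$, we have $\delta\le\eta$, $k_0\eta^2\ge128\sigma^2\log n$, $\tau(M)\le1$ and $n>\max(q,L)$. By \eqref{groups}, every ball of radius $1/q$ contains at least $M$ items of each group.

Call a probability vector on $U$ \emph{flat} if its entries are at most $1/k_0$. Flat vectors are convex combinations of uniform vectors on $k_0$-sets. Apply \eqref{block} with $t=\eta/2$ to the at most $n^{2k_0}$ pairs of such sets. This shows that, w.h.p.,
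\begin{equation}\label{flat}
|w^\top Ew'|\le\eta\quad\text{for all flat }w,w'.
\end{equation}
Fix $A_{UU}$ satisfying \eqref{flat}.

\begin{lem}\label{lem:sdp}
For every $W\subset U$ with $N=|W|\ge M/2$, the matrix $\widehat Z$ has flat rows and satisfies
\[
\frac1N\sum_{i,j\in W}\widehat Z_{ij}d(x_i,x_j)\le Cq^{-4}.
\]
\end{lem}

\begin{proof}
We have $k_0\le N/q^4\le k\le2N/q^4$, so the rows are flat. Write $s\in\{\pm1\}^W$ as $(s+2\cdot\mathbf1)-2\cdot\mathbf1$. Both terms are multiples of flat vectors, and their masses add up to at most $5N$. Hence $|s^\top E_{WW}s'|\le25\eta N^2$ for all sign vectors $s,s'$.

Grothendieck's inequality (see \cite[Theorem 3.1]{GV}) states that, for a real matrix $H$ and vectors $v_i,v_j'$ in a Euclidean unit ball,
\[
\Big|\sum_{i,j}H_{ij}\langle v_i,v_j'\rangle\Big|\le2\max_{s,s'}|s^\top Hs'|,
\]
where the maximum is over sign vectors. For feasible $Z$, the matrix $kZ$ is the Gram matrix of such vectors. Thus $|\langle E_{WW},Z\rangle|\le50\eta N^2/k\le50Nq^{-4}$.

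Partition $W$ into cyclically consecutive blocks $B$ with $k\le|B|<2k$. Let $Z^*$ equal $1/|B|$ on each $B\times B$ and zero elsewhere. It is feasible. The blocks occupy arcs of total length at most $2\pi$, so $\sum Z^*_{ij}d(x_i,x_j)\le4\pi k$.

Every feasible $Z$ satisfies $\langle F_{WW},Z\rangle=\sum_iF_{ii}-\sum_{i,j}Z_{ij}(F_{ii}-F_{ij})$. Comparing $\widehat Z$ with $Z^*$ and using \eqref{lip} and \eqref{peak}, we get
\[
c_l\sum_{i,j}\widehat Z_{ij}d(x_i,x_j)\le4\pi c_Lk+2N\eps+100Nq^{-4}+1\le CNq^{-4}.\qedhere
\]
\end{proof}

\paragraph{One run.}
Call a round \emph{active} if it starts with $|W|\ge M/2$. The active rounds form an initial segment of the run. An item $j\in U$ is \emph{exceptional} for an active round if $|(Ew)_j|>\eta$. By \eqref{flat}, each active round has fewer than $2k_0$ exceptional items.

An active round is \emph{successful} if its selected item $i$ is exceptional for no earlier round and its center $z=x_i$ satisfies $\sum_jw_jd(x_j,z)\le q^{-2}$. In such a round, \eqref{lip} and \eqref{flat} give, for every non-exceptional $j\in U$,
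\[
|w^\top Aw-f(z,z)|+|(Aw)_j-f(z,x_j)|\le Cq^{-2}.
\]
For large $q$, \eqref{lip} and \eqref{peak} then give, for every non-exceptional $j\in W$,
\begin{equation}\label{delete}
d(x_j,z)\le\frac1{2c_Lq}\ \Longrightarrow\ j\text{ is deleted}\ \Longrightarrow\ d(x_j,z)\le\frac2{c_lq}.
\end{equation}
The centers of successful rounds are therefore more than $1/(2c_Lq)$ apart, so there are at most $L$ successful rounds.

Consider an active round among the first $L+1$. By Lemma~\ref{lem:sdp} and Markov's inequality, its conditional probability of being unsuccessful is at most $Cq^{-2}+2Lq^{-4}$. For large $q$, this is at most $1/(2L+2)$. So, with probability at least $1/2$, there are at most $L$ active rounds and all are successful. W.h.p., one of the runs has this property.

In that run, fewer than $M/2$ items survive the active rounds, and at most $2k_0L\le M/2$ are exceptional for one of them. Every ball of radius $1/q$ thus contains a non-exceptional item deleted in a successful round. By \eqref{delete}, every $z\in\Cc$ is within $C/q$ of the center of a successful round.

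\paragraph{Passing to $V$.}
The vectors $w$ are independent of $A_{VU}$. By \eqref{noise}, w.h.p.\ $|(Ew)_j|\le\eta$ for all $j\in V$ and all flat $w$ produced by the algorithm. For each $z\in\Cc$, one of these vectors therefore satisfies
\[
|(Aw)_j-f(z,x_j)|\le C/q\quad\text{for all }j\in V.
\]
At least $\lceil M\rceil$ items of $V$ lie within $1/q$ of $z$. Hence the $\lceil M\rceil$ highest-scoring items all satisfy $f(z,x_j)\ge f(z,z)-C/q$. By \eqref{peak}, they lie within $C/q\le\gamma$ of $z$. They form the required set $T$. \qed

\subsection{Proof of Proposition~\ref{prop:smooth}}

The list $\mathcal T$ is independent of $A_{OV}$. By \eqref{noise}, w.h.p.,
\begin{equation}\label{dev}
|E(i,T)|\le\tau(|T|)\quad\text{for every split, }i\in O\text{ and }T\in\mathcal T.
\end{equation}
Apply Proposition~\ref{prop:anchor} with $\gamma=r_0^2/4$. The sets it provides have $\tau(|T|)\le C\zeta$. We claim that
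\begin{equation}\label{bilip}
\tfrac12c_ld(x_i,x_j)-C\zeta\le\Delta(i,j)\le c_Ld(x_i,x_j)+\eps.
\end{equation}
The upper bound follows from \eqref{lip} and \eqref{dev}. For the lower bound, assume by symmetry that $x_j=x_i+t$ with $0\le t\le\pi$.

If $t\le r_0$, take $T$ within $\gamma$ of $x_i-r_0/2$. For $k\in T$, the points $x_i,x_j$ lie in this order on the forward flank of $x_k$, by \eqref{range}. Thus $F_{ki}-F_{kj}\ge c_lt-\eps$. If $t>r_0$, take $T$ within $\gamma$ of $x_i$. Then \eqref{lip} and \eqref{peak} give
\[
F_{ki}-F_{kj}\ge c_lt-2c_L\gamma-3\eps\ge c_lt/2-3\eps\quad\text{for }k\in T.
\]
In both cases, averaging over $T$ and using \eqref{dev} proves \eqref{bilip}.

The competitor $B=\{j\in O:d(x_i,x_j)\le t\}$, together with \eqref{groups}, gives \eqref{R}. Since $N(x_i,\delta)\ge m\delta\ge\sigma^2\log(n)/\delta$, we obtain $R_i\le C\delta$ for every $i$.

By \eqref{bilip}, the items of $B_i$ lie within $C(R_i+\zeta)$ of $x_i$. Hence $|F(B_i,B_j)-F_{ij}|\le C(R_i+R_j+\zeta)$. The sets $B_i$ of a split are independent of $A_{OO}$. Conditionally on them, apply \eqref{block} with $t=6\sigma\sqrt{\log(n)/(|B_i||B_j|)}$ to every pair for which $t\le1$. On the preceding events this covers all pairs, because $t\le6\sqrt{R_iR_j}\le C\delta$. Thus, w.h.p., $|E(B_i,B_j)|\le7\sqrt{R_iR_j}$ for all pairs. This proves \eqref{Floc}. \qed

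\subsection{Proof of Proposition~\ref{prop:double}}

Note that $\eta\ge\pi/n$. Fix $o$ and write $u_i=d(x_o,x_i)$. We first show that
\begin{equation}\label{ref}
2u_i\le\pi+3\eta\ \Longrightarrow\ |u_{\mathrm{ref}(o,i)}-2u_i|\le6\eta.
\end{equation}
Let $k=\mathrm{ref}(o,i)$. By \eqref{ordinal}, $d(x_i,x_k)\le u_i+\eta$, so $u_k\le2u_i+\eta$. The lower bound is trivial if $u_i<3\eta$. Otherwise, choose coordinates with $x_o=0$ and $x_i=u_i$. Take $x_j$ within $\eta$ of $2u_i-3\eta\in[u_i,\pi]$. Then $d(x_i,x_j)\le u_i-2\eta$, which forces $G_{ij}>G_{io}$. Hence $G_{oj}\ge G_{ok}$, and $u_k\ge u_j-\eta\ge2u_i-5\eta$. This proves \eqref{ref}.

Some item has $u_j\ge\pi-\eta$, so $u_{\bar o}\ge\pi-2\eta$. Therefore $v_i=d(x_{\bar o},x_i)$ satisfies $|u_i+v_i-\pi|\le2\eta$. If $b(i)=0$, then $u_i\le v_i+\eta$, so \eqref{ref} applies. If $b(i)=1$, then $v_i\le u_i+\eta$, and \eqref{ref} with base $\bar o$ gives $|v_{\phi(i)}-2v_i|\le6\eta$. In both cases,
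\[
\Big|u_i-\frac{\pi b(i)+u_{\phi(i)}}2\Big|\le6\eta.
\]
Iterating $n$ times gives $|u_i-\hat d(o,i)|\le12\eta+\pi2^{-n}\le13\eta$. The second assertion is trivial if $\eta>\pi/8$, and otherwise follows from the next lemma. \qed

\begin{lem}\label{lem:tri}
Suppose that every point of $\Cc$ is within $\pi/8$ of some $x_i$, and that $|\hat d(i,j)-d(x_i,x_j)|\le\theta$ for all $i,j$. Then triangulation has error at most $16\theta$.
\end{lem}

\begin{proof}
We may assume $\theta\le\pi/16$. Then $|d(x_1,x_p)-\pi/2|\le\pi/8+2\theta\le\pi/4$. Choose coordinates with $x_1=0$ and $x_p\in[\pi/4,3\pi/4]$. One candidate for $\hat x_i$ is within $\theta$ of $x_i$, and its criterion is at most $3\theta$. The other is within $\theta$ of $-x_i$. With $u=d(x_i,0)$,
\[
|d(-x_i,x_p)-d(x_i,x_p)|=2\min(u,\pi-u,x_p,\pi-x_p)\ge d(x_i,-x_i)/2.
\]
So the second criterion is at least $d(x_i,-x_i)/2-3\theta$. The second candidate can be chosen only if $d(x_i,-x_i)\le12\theta$, and its error is then at most $13\theta$.
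\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:id}}

By \eqref{bl}, the matrix $G=\hF$ satisfies the hypotheses of Proposition~\ref{prop:double} with
\[
\eta=r+\big(2\max_{i,j}|\hF_{ij}-F_{ij}|+\eps\big)/c_l.
\]
Proposition~\ref{prop:smooth} gives $\eta\le C\delta$ w.h.p. This proves the theorem, with failure probability $O(n^{-6})$.

For Proposition~\ref{prop:id}, take $G_{ij}=F_{ij}$ for $i\ne j$ and $G_{ii}=2$. Proposition~\ref{prop:double} applies to both $\x$ and $\x'$ with $\eta=h+\eps/c_l$, and the output is the same. The triangle inequality concludes. \qed

\section{Proof of Theorem~\ref{thm:holes}}\label{app:holes}

\subsection{The estimator}

For each pair $i\ne j$, we estimate $d(x_i,x_j)$ as follows. Remove $i$ and $j$, and run Steps 1--3 on the other items, obtaining $R$, $\hF$ and $\hat\x$. The indices $a,b,k$ below range over these other items.

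\emph{Correction.} Call $(a,k,b)$ admissible if $\hat x_k-\hat x_a$ and $\hat x_b-\hat x_k$ have representatives $\alpha$ and $\beta$ in $[0.1,\pi-0.1]$. Define
\[
\Lambda_{akb}(v)=\beta-\alpha+v_a+v_b-2v_k,\qquad
\omega_{akb}=|\hF_{ka}-\hF_{kb}|+R_a+R_k+R_b+\delta_n.
\]
By linear programming, find $\hat v$ minimizing $\max|\Lambda_{akb}(v)|/\omega_{akb}$ subject to $\|v\|_\infty\le0.01$, where the maximum is over admissible triples. Put $y_k=\hat x_k+\hat v_k$.

\emph{Insertion.} For $z$ in the grid $(2\pi/n)\mathbb Z$, let
\[
\chi_k(z)=\min_b\{R_k+R_b+d(y_b,2y_k-z)\},
\]
and put $\hat f_k(z)=\hF_{kb}$ for a minimizing $b$. For each sign, sort the items with $y_k\in z\pm[0.2,0.8]$ by increasing $\chi_k(z)$. Define
\[
\Gamma_\pm(z)=\min_T\Big\{\Big|\frac1{|T|}\sum_{k\in T}\big(A_{ik}-\hat f_k(z)\big)\Big|+\max_{k\in T}\chi_k(z)+\tau(|T|)\Big\},
\]
where $T$ ranges over the initial segments of this list with $\tau(|T|)\le1$. Let $z_i$ minimize $\Gamma_++\Gamma_-$. Define $z_j$ in the same way, and set $\hat d(i,j)=d(z_i,z_j)$.

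Finally, set $\hat d(i,i)=0$ and obtain $\tilde\x$ by triangulation.

\subsection{Analysis}

We choose $c_0\le0.1$ in terms of $(c_l,c_L)$ only. In the rest of this appendix, $C$ and $c$ may also depend on $\kappa$ and $c_e$, and we assume $\delta_n\le c$. Fix the removed pair.

Among the remaining items, $N(z,\delta_n)\ge\kappa n\delta_n/2$ for $z\in D$. Integrating this bound over a measurable set $D'\subset D$, of Lebesgue measure $|D'|$, shows that
\begin{equation}\label{mass}
\text{at least $\kappa n|D'|/4$ items lie within $\delta_n$ of $D'$.}
\end{equation}
For $t\in[2c_0,\pi]$, the ball of radius $t-\delta_n$ around any point meets $D$ in measure at least $t$. The remaining configuration is thus $(\kappa n/4,2c_0)$-spread, and its parameter $\zeta$ is at most $C\delta_n\le c_0$. For small $c_0$, Theorem~\ref{thm:main} shows that w.h.p., after an isometry, $x_k=\hat x_k+v_k^*$ with $\|v^*\|_\infty\le0.01$.

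Call an item \emph{good} if it lies within $\delta_n$ of $D$. By \eqref{R} with $t=2\delta_n$, good items have $R_k\le C\delta_n$.

\paragraph{The correction.}
For an admissible triple, $\Lambda_{akb}(v^*)=d(x_k,x_b)-d(x_k,x_a)$. By \eqref{bl} and \eqref{Floc}, its absolute value is at most $C\omega_{akb}$. The same bound holds for the minimizer $\hat v$. Hence $e=\hat v-v^*$ satisfies $|e_a+e_b-2e_k|\le C\omega_{akb}$.

Take any two items $k,k'$. There is a point
\[
z\in D\cap(2x_k-D)\cap(2x_{k'}-D)
\]
at distance at least $0.2$ from $x_k$, $x_{k'}$ and their antipodes, because the excluded set has measure at most $3c_0+1.6<2\pi$. Choose good items $a,b,b'$ within $\delta_n$ of $z$, $2x_k-z$ and $2x_{k'}-z$, respectively. The triples $(a,k,b)$ and $(a,k',b')$ are admissible up to reversal. By \eqref{mirror}, \eqref{lip} and \eqref{Floc}, their weights are at most $C(R_k+\delta_n)$ and $C(R_{k'}+\delta_n)$. Thus
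\begin{equation}\label{jensen}
|e_a+e_b-2e_k|\le C(R_k+\delta_n),\qquad|e_a+e_{b'}-2e_{k'}|\le C(R_{k'}+\delta_n).
\end{equation}
Let $k$ maximize and $k'$ minimize $e$ over the good items. Since $e_b\le e_k$ and $e_{b'}\ge e_{k'}$, we get
\[
e_k-C\delta_n\le e_a\le e_{k'}+C\delta_n.
\]
So $e$ is within $C\delta_n$ of a constant $e_0\in[-0.02,0.02]$ on the good items. Now apply \eqref{jensen} to an arbitrary $k$, and rotate $\x$ by $e_0$. This gives
\begin{equation}\label{y}
d(y_k,x_k)\le\min\{0.04,\ C(R_k+\delta_n)\}\quad\text{for every }k.
\end{equation}

\paragraph{The insertion.}
By \eqref{y}, the item $b$ defining $\hat f_k(z)$ lies within $C(\chi_k(z)+\delta_n)$ of $2x_k-z$. Together with \eqref{mirror}, \eqref{lip} and \eqref{Floc}, this yields
\begin{equation}\label{fk}
|\hat f_k(z)-f(x_k,z)|\le C(\chi_k(z)+\delta_n).
\end{equation}
The at most $2n^2$ sets $T$ are independent of row $i$. W.h.p., they all satisfy $|E(i,T)|\le\tau(|T|)$.

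Suppose $x_i=z+t$ with $0\le t\le\pi$. By \eqref{y}, every item used in $\Gamma_-(z)$ has $x_k=z-s$ with $s\in[0,1]$. Therefore
\[
d(x_k,x_i)-d(x_k,z)=\min(t,2\pi-t-2s)\ge t/3,
\]
and $f(x_k,z)-F_{ik}\ge c_lt/3-\eps$. The case $x_i=z-t$ is symmetric. Averaging and using \eqref{fk}, we obtain, for every grid point $z$,
\begin{equation}\label{cert}
d(z,x_i)\le C\big(\Gamma_+(z)+\Gamma_-(z)+\delta_n\big).
\end{equation}

Now let $z$ be the grid point nearest to $x_i$. The map $u\mapsto2u-z$ preserves Lebesgue measure on $\Cc$. For either sign, the set
\[
D'=\{u\in D\cap(z\pm[0.3,0.7]):2u-z\in D\}
\]
therefore has measure at least $0.4-2c_0\ge0.2$. By \eqref{mass}, at least $\kappa n/20$ items $k$ lie within $\delta_n$ of $D'$. Each of them is good and has $y_k\in z\pm[0.2,0.8]$. For each of them, some good item lies within $3\delta_n$ of $2x_k-z$, so $\chi_k(z)\le C\delta_n$. The initial segment of size $\lceil\kappa n/20\rceil$, with \eqref{fk} and \eqref{lip}, then gives $\Gamma_\pm(z)\le C\delta_n$.

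By \eqref{cert}, $d(z_i,x_i)\le C\delta_n$. The same holds for $j$, in the same coordinates. A union bound over the pairs and Lemma~\ref{lem:tri} finish the proof. \qed

\section{Proof of Theorem~\ref{thm:order} and of the corollaries}\label{app:order}

\subsection{The estimator}

\emph{Coarse order.} Run Steps 1 and 2, and let $\bar k\in\operatorname{argmin}_j\hF_{kj}$. Choose $p$ minimizing $|\hF_{1p}-\hF_{1\bar p}|$, and set $H=\{i:\hF_{1i}\ge\hF_{1p}\}$. List $H$ by decreasing $\hF_{pi}$, followed by its complement by increasing $\hF_{pi}$. Denote the list by $i(1),\dots,i(n)$, and extend it $n$-periodically to $\mathbb Z$.

\emph{Comparisons.} An item $k$ is a \emph{witness} for two distinct integers $u,v$ if
\begin{itemize}
\item there are integers $s,t$ with $s<u,v<t<s+n$, $i(s)=k$ and $i(t)=\bar k$;
\item both $\hF_{k,i(u)}$ and $\hF_{k,i(v)}$ lie in the middle third of $[\hF_{k\bar k},\hF_{kk}]$.
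\end{itemize}
In the split fixed for $i(u),i(v)$, take a largest $T\in\mathcal T$ consisting of witnesses. If it exists and $|A(i(u),T)-A(i(v),T)|>2\tau(|T|)$, declare the integer with the larger average to come first. Otherwise, declare the smaller integer to come first.

\emph{Aggregation.} For the item $j=i(u)$ with $u\in[n]$, let $u_j$ be the smallest of $u-n,u,u+n$ that equals $0$ or is declared after $0$. Define $\hat\nu$ by sorting the items $j$ by the number of $l\ne j$ for which $u_l$ is declared before $u_j$.

\subsection{Analysis}

Here $r=c_0$. We may assume $\zeta\le c_0$, so that $\delta$ is small. We work on the events of Proposition~\ref{prop:smooth} and \eqref{dev}, and write $\approx$ for equality up to $C\delta$.

\paragraph{Valleys.}
By \eqref{lip} and \eqref{peak}, with $t=d(x,y)$,
\[
f(x,y^\circ)\le f(y,y^\circ)+c_Lt+\eps\le f(y,x^\circ)+c_Lt+2\eps\le f(x,x^\circ)+2c_Lt+3\eps.
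\]
Using \eqref{peak} again gives
\begin{equation}\label{valley}
d(x^\circ,y^\circ)\le C(d(x,y)+\eps).
\end{equation}
By \eqref{range}, the same bound holds for $|a(x)-a(y)|$. Some item lies within $r$ of $x_k^\circ$, so $f(x_k,x_{\bar k})\approx f(x_k,x_k^\circ)$. By \eqref{peak}, $x_{\bar k}\approx x_k^\circ$.

\paragraph{The coarse order.}
The function $\psi(y)=f(x_1,y)-f(x_1,y^\circ)$ is positive at $x_1$ and at most $\eps$ at $x_1^\circ$. By \eqref{valley}, it changes by at most $C\delta$ when $y$ moves by at most $\delta$. Hence $\psi\approx0$ at some item, and so $\psi(x_p)\approx0$.

Since $d(x_p,x_p^\circ)\ge2r_0$, condition \eqref{um} puts $x_p$ and $x_p^\circ$ on different flanks of $x_1$. Let $I$ be the arc between them that contains $x_1$. By \eqref{um} on each flank of $x_1$, the items of $H$ lie within $C\delta$ of $I$, and the other items lie within $C\delta$ of the complementary arc. These two arcs are the flanks of $x_p$.

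Choose coordinates with $x_p=0$ and $I=[0,a(x_p)]$. Give the items of $H$ real representatives within $C\delta$ of $[0,a(x_p)]$, and the other items representatives within $C\delta$ of $[a(x_p),2\pi]$. Let $X(u)$ be the representative of $x_{i(u)}$, extended by $X(u+n)=X(u)+2\pi$. Condition \eqref{um} at $x_p$ gives, for some $\theta=C\delta$,
\begin{equation}\label{coarse}
u\le v\ \Longrightarrow\ X(u)\le X(v)+\theta.
\end{equation}
If $i(s)=k$, $i(t)=\bar k$ and $s<t<s+n$, then $X(t)-X(s)\in[-\theta,2\pi+\theta]$. With \eqref{range} and $x_{\bar k}\approx x_k^\circ$, this forces
\begin{equation}\label{st}
X(t)\approx X(s)+a(x_k).
\end{equation}

\paragraph{Witnesses compare correctly.}
Define the relative depth
\[
\lambda(z,y)=\frac{f(z,z)-f(z,y)}{f(z,z)-f(z,z^\circ)}.
\]
By \eqref{range} and \eqref{valley}, it changes by at most $C(t+\eps)$ when its arguments move by at most $t$. The corresponding ratio of entries of $\hF$ estimates it within $C\delta$. By \eqref{lip}, $\lambda\ge1/4$ implies $d(y,z)\ge r_0/2$, and $\lambda\le3/4$ implies $d(y,z^\circ)\ge r_0/2$.

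Let $k$ be a witness for $u,v$. By \eqref{coarse} and \eqref{st}, $X(u)$ and $X(v)$ are within $C\delta$ of the interval $[X(s),X(s)+a(x_k)]$. They are at least $r_0/2$ from its endpoints, so they lie inside it. Hence, if $X(v)\ge X(u)$, every $T\in\mathcal T$ consisting of witnesses satisfies
\begin{equation}\label{test}
A(i(u),T)-A(i(v),T)\ge c_l(X(v)-X(u))-\eps-2\tau(|T|).
\end{equation}
The data-dependent choice of $T$ is harmless, since \eqref{dev} holds for the whole list.

\paragraph{Close pairs have many witnesses.}
Suppose $|X(u)-X(v)|\le\theta$. Put $y=X(u)$ and consider $z=y-h$ for $h=0,\delta,2\delta,\dots$. As long as $h\le a(z)$ and $\lambda(z,y)<1/2$, we have $a(z)-h\ge r_0/2$, so $h\le a(z)$ still holds at the next step. This cannot continue up to $h=2\pi$. We therefore reach a point $z$ whose forward flank contains $y$, with $\lambda(z,y)\approx1/2$.

Let $d(x_k,z)\le\gamma$, where $\gamma=\gamma(c_l,c_L)$ is small. Then $x_{i(u)}$ and $x_{i(v)}$ lie on the forward flank of $x_k$, at relative depths in $[0.4,0.6]$. In particular, the middle-third condition holds. Choose $s$ with $i(s)=k$ and $X(u)-X(s)\in[0,a(x_k)]$, and choose $t\in(s,s+n)$ with $i(t)=\bar k$. By \eqref{st}, both $X(u)$ and $X(v)$ lie in $(X(s)+\theta,X(t)-\theta)$. Then \eqref{coarse} gives $s<u,v<t$, so $k$ is a witness. By Proposition~\ref{prop:anchor}, w.h.p.\ the selected set exists and has $|T|\ge cm$ for all such pairs.

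\paragraph{Conclusion.}
For $\xi=C\zeta$ with $C$ large enough, we claim that
\begin{equation}\label{fine}
X(v)-X(u)>\xi\ \Longrightarrow\ u\text{ is declared before }v.
\end{equation}
By \eqref{test}, a test that exceeds its threshold gives this answer. If $X(v)-X(u)\le\theta$, then $\tau(|T|)\le C\zeta$, so the threshold is exceeded. If $X(v)-X(u)>\theta$, the default answer is also correct, by \eqref{coarse}.

By \eqref{coarse} and \eqref{fine}, every $u+n$ with $u\in[n]$ is declared after $0$, so $u_j$ exists. Put $Y_j=X(u_j)-X(0)$. Then $Y_j\ge-\xi$. Moreover, either $u_j\le0$ or $u_j-n$ is declared before $0$, so $Y_j\le2\pi+\xi$.

Suppose $Y_j>Y_i+2\xi$. By \eqref{fine}, $u_i$ and every $u_l$ declared before it are declared before $u_j$. Hence $\hat\nu_i<\hat\nu_j$. The running maximum of the $Y_j$ along $\hat\nu$, truncated to $[0,2\pi]$, is thus non-decreasing and within $2\xi$ of $Y$. This proves $\ell(\hat\nu,\x)\le2\xi$. \qed

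\subsection{Proof of Corollary~\ref{cor:rank}}

Put $b=d_\infty(\x,\Pi_n)$. The claim is trivial unless $2b+2\pi/n\le c_0$, in which case \eqref{grid} and Theorem~\ref{thm:order} apply. Relabel the items so that $\hat\nu_j=j$, and let $y_1\le\dots\le y_n$ attain $\ell(\hat\nu,\x)$. These points can be matched to a rotated regular grid with displacement at most $\beta=b+\ell(\hat\nu,\x)$.

For $j\ge2$, the arcs $[y_1,y_j]$ and $[y_j,y_1+2\pi]$ contain at least $j$ and $n-j+2$ of these points. Their $\beta$-enlargements contain at least as many grid points. Hence $|y_j-y_1-2\pi(j-1)/n|\le2\beta$, which proves the claim. \qed

\subsection{Proof of Corollary~\ref{cor:iid}}

We may assume that $\delta_n$ is small in terms of $\mu$. For the first statement, let $p$ be the density, and choose $\kappa>0$ such that $\{p\le2\kappa\}$ has measure less than $c_0$. By Lebesgue's differentiation theorem, for small $\delta_n$,
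\[
\mu([z-\delta_n/2,z+\delta_n/2])\ge2\kappa\delta_n
\]
outside a set of $z$ of measure at most $c_0$. For such $z$, consider the ball of radius $3\delta_n/4$ around the nearest point of $(2\pi/n)\mathbb Z$. It has mass at least $2\kappa\delta_n$ and lies within $\delta_n$ of $z$. Since $n\delta_n\ge\log(n)/\delta_n$, Chernoff's bound shows that w.h.p.\ each of these at most $n$ balls contains at least $\kappa n\delta_n$ items. Theorem~\ref{thm:holes} then applies.

For the second statement, partition $\Cc$ into $\lceil2\pi/c_0\rceil$ equal arcs. Each has positive mass, and every ball of radius $c_0$ contains one of them. So w.h.p.\ $\x$ is $(c_\mu n,c_0)$-spread for some $c_\mu>0$, and Theorem~\ref{thm:order} applies. \qed

\section{Proof of the minimax lower bound}

Let $g(t)=3/4-t/(4\pi)$ and $f_0=g\circ d$.

\paragraph{First statement.}
Set $K=\lceil2\pi/r\rceil\le n/2$ and $h=2\pi/K\in[r/2,r]$. Distribute the first $n-1$ items as evenly as possible over the $K$ sites of $h\mathbb Z$, with $x_1=0$. Each site receives at least $n/(2K)$ items, and a ball of radius $t\in[r,\pi]$ contains at least $t/h$ sites. Thus $N(z,t)\ge nt/(4\pi)\ge mt$. Complete this configuration to $\x$ by $x_n=h/8$, and to $\x'$ by $x_n'=h/4$.

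Let $\psi$ be odd, satisfy $\psi(t+h)=\psi(t)+h$, and interpolate linearly the values $\psi(0)=0$, $\psi(h/4)=h/8$, $\psi(h/2)=h/2$. Its slopes are $1/2$ and $3/2$, so $f'=g\circ\psi\circ d\in\BL$. We have $\psi(d(x_i',x_j'))=d(x_i,x_j)$ for all $i,j$. Hence $(\x,f_0)$ and $(\x',f')$ give the same law to $A$. Comparing the distances between items $1$ and $n$ gives $\err(\x,\x')\ge h/16\ge r/32$. No output has error less than $r/64$ for both configurations, which proves the statement.

\paragraph{Second statement.}
Let $0<h\le1/5$. Place $9m$ items on the regular grid of that size, $m$ special items at $h$, and all other items at $0$. For a special item $a$, obtain $\x^{(a)}$ by moving it to $-h$. The grid alone makes each $\x^{(a)}$ $(m,r)$-spread, since $9mt/\pi-1\ge mt$ for $t\ge1/m$. Let $P_a$ be the law of $A$ under $(\x^{(a)},f_0)$.

The items at $0$ have the same affinity with $h$ and $-h$. For $a\ne b$, the two mean matrices therefore differ in at most $20m$ entries above the diagonal, each by at most $h/(2\pi)$. For $p,p'\in[1/2,3/4]$,
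\[
\mathrm{KL}\big(\mathrm{Ber}(\rho p),\mathrm{Ber}(\rho p')\big)\le\frac{\rho(p-p')^2}{p'(1-\rho p')}\le8\rho(p-p')^2.
\]
Hence $\mathrm{KL}(P_a,P_b)\le5\rho mh^2$.

Consider $a$, $b$ and the three grid items at $0$, $2\pi/3$ and $4\pi/3$. In both $\x^{(a)}$ and $\x^{(b)}$, these five items are pairwise at least $h$ apart. Their cyclic orders in the two configurations differ, even up to reversal. A ranking with loss less than $h/2$ must reproduce this order, so it can have such a loss for at most one $\x^{(a)}$. Any estimator thus yields a test among the $m$ laws $P_a$.

We use two standard bounds for laws with pairwise divergences at most $J$ (see \cite{Yu} and \cite[Chapter 2]{Tsy}). By Fano's inequality, any test among $m$ laws has maximal error probability at least $1-(J+\log2)/\log m$. By the Bretagnolle--Huber inequality, any test between two laws has maximal error probability at least $e^{-J}/4$. For $h=h_m$, we can take $J=\log(m)/5$, and the first bound is at least $1/2$. For $h=h_n$, the second bound is at least $n^{-1/5}/4$.

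Finally, sorting the coordinates of $\hat\x$ gives a ranking whose loss is at most $\err(\hat\x,\x)$. The same bounds therefore hold for the positions. \qed

\end{document}
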